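\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Gir}{\mathcal{G}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Rl}{\mathsf{Rl}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\shut}{\mathsf{shut}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\tr}[1]{\overline{#1}}
\newcommand{\code}[1]{\ulcorner#1\urcorner}

\title{Dependent Right Adjoints by Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

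\begin{document}
\maketitle

\begin{abstract}
Birkedal, Clouston, Mannaa, M{\o}gelberg, Pitts and Spitters showed that an
adjunction of endofunctors on a finitely complete category makes its local
universe model into a category with a dependent right adjoint (CwDRA).
In this paper we prove their theorem directly from the hom-set definition of
adjunction. One naturality equation gives the bijection on elements, and the
other gives both laws for re-indexing. The proof needs no lemmas, and makes no
use of context comprehension or of preservation of limits. It produces exactly
the original structure. We also describe all the other dependent right adjoints
to the same functor on this model, and extend the argument to universes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fitch-style type theories present a modality $\Box$ together with an operation
on contexts, the \emph{lock}, which behaves as its left adjoint
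\citep{Clouston}. With dependent types the two cannot form an ordinary
adjunction, as one acts on types and the other on contexts. \citet{BCMMPS}
captured their relationship in the notion of \emph{category with a dependent
right adjoint} (CwDRA). Their main source of models, covering nominal, guarded
and cohesive examples, is the following result, Theorem~19 of their
paper:\footnote{Numbers refer to the arXiv version.} an adjunction
$\L\dashv\R$ of endofunctors on a finitely complete category yields a CwDRA
structure, with lock $\L$, on the local universe model of that category.

The original proof has three stages. It introduces weak morphisms of categories
with families. It shows that $\R$ is such a morphism, because $\R$ preserves
pullbacks and hence preserves context comprehension up to an isomorphism $\nu$.
It then constructs a dependent right adjoint from any right adjoint weak
morphism, using $\nu$, the unit and the counit to invert the map on elements.

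In this paper we show that all three stages can be omitted. In the local
universe model a family is a pair of morphisms $(u,v)$, an element is a solution
$a$ of the equation $v\circ a=u$, and re-indexing is composition. Transposing
the equation across the adjunction gives
\[
  v\circ a=u \quad\Longleftrightarrow\quad \R v\circ\tr a=\tr u ,
\]
so the elements of $(u,v)$ correspond to those of $(\tr u,\R v)$. The map on
elements is a restriction of the hom-set bijection, and so there is no inverse
to construct and there are no inverse laws to check.

The family $(\tr u,\R v)$ is not new: it is what the definition of Birkedal et
al.\ unfolds to, and a closely related construction appears in
\citet{Shulman}. Our contribution is the verification, which never forms an
extended context.

\medskip\noindent\textbf{Outline}\quad
Section~\ref{sec:semantics} fixes the definitions, and
Section~\ref{sec:construction} proves the theorem. The rest of the paper is not
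needed for that proof. Section~\ref{sec:all} classifies the dependent right
adjoints to $\L$, Section~\ref{sec:examples} computes two examples, and
Section~\ref{sec:universes} treats universes. Section~\ref{sec:discussion}
compares the argument with earlier ones.

\section{Categorical Semantics of the Modality}
\label{sec:semantics}

We use the categories with families of \citet{Dybjer}, in the notation of
\citet{BCMMPS}. Categories are small relative to a suitable set-theoretic
universe.

\begin{definition}[category with families]
\label{def:cwf}
A \textbf{CwF} is a category $\C$ with a terminal object $\top$, together with:
\begin{enumerate}
\item sets $\C(\Gamma)$ of \emph{families}, for $\Gamma\in\C$, and sets
  $\C(\Gamma\vdash A)$ of \emph{elements}, for $A\in\C(\Gamma)$;
\item \emph{re-indexing} operations, which for $\gamma:\Delta\to\Gamma$ take
  $A\in\C(\Gamma)$ to $A[\gamma]\in\C(\Delta)$ and $a\in\C(\Gamma\vdash A)$ to
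  $a[\gamma]\in\C(\Delta\vdash A[\gamma])$, strictly respecting identities and
  composition;
\item for each $A\in\C(\Gamma)$, a \emph{comprehension}
  $\p_A:\Gamma.A\to\Gamma$ and an element $\q_A$ of $A[\p_A]$ with this
  universal property: for all $\gamma:\Delta\to\Gamma$ and
  $a\in\C(\Delta\vdash A[\gamma])$, exactly one morphism
  $(\gamma,a):\Delta\to\Gamma.A$ satisfies $\p_A\circ(\gamma,a)=\gamma$ and
  $\q_A[(\gamma,a)]=a$.
\end{enumerate}
\end{definition}

\begin{definition}[category with a dependent right adjoint]
\label{def:cwdra}
Let $\C$ be a CwF and $\L:\C\to\C$ a functor. A \textbf{dependent right adjoint}
to $\L$ assigns to every $\Gamma\in\C$ and $A\in\C(\L\Gamma)$ a family
$\R_\Gamma A\in\C(\Gamma)$ and a bijection
\[
  \shut:\C(\L\Gamma\vdash A)\longrightarrow\C(\Gamma\vdash\R_\Gamma A),
\]
such that for all $\gamma:\Delta\to\Gamma$ and $a\in\C(\L\Gamma\vdash A)$
\begin{align}
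  (\R_\Gamma A)[\gamma] &= \R_\Delta(A[\L\gamma]), \label{eq:fam}\\
  \shut(a)[\gamma] &= \shut(a[\L\gamma]). \label{eq:elt}
\end{align}
A \textbf{CwDRA} is a CwF with an endofunctor and a dependent right adjoint
to it.
\end{definition}

\section{A direct construction of CwDRAs}
\label{sec:construction}

In this section we prove the main theorem. We begin with the model in which it
takes place, which is the local universe construction of \citet{LW}, going back
to \citet{Giraud}. Call a category \emph{cartesian} if it has (chosen) finite
limits. For morphisms $u:\Gamma\to U$ and $v:E\to U$ in any category, write
\[
  \Lift(u,v)\;=\;\{\,a:\Gamma\to E \mid v\circ a=u\,\}.
\]

\begin{definition}[Giraud CwF]
\label{def:giraud}
For a cartesian category $\C$, the CwF $\Gir\C$ has $\C$ as its category of
contexts. Its families over $\Gamma$ are the pairs $(u,v)$ with
$u:\Gamma\to U$ and $v:E\to U$, for any objects $U$ and $E$. The set of elements
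of $(u,v)$ is $\Lift(u,v)$. Re-indexing is
\[
  (u,v)[\gamma]=(u\circ\gamma,\,v), \qquad a[\gamma]=a\circ\gamma .
\]
The comprehension of $(u,v)$ is the pullback $\Gamma\times_U E$, with $\p$ and
$\q$ its two projections.
\end{definition}

This is a CwF: clause~2 of Definition~\ref{def:cwf} holds by the category laws,
and clause~3 is the universal property of the pullback.

By definition \citep[IV.1]{MacLane}, an adjunction $\L\dashv\R$ is a family of
bijections $f\mapsto\tr f$ from $\C(\L\Gamma,X)$ to $\C(\Gamma,\R X)$ such that
\begin{align}
  \tr{f\circ\L\gamma} &= \tr f\circ\gamma, \label{eq:pre}\\
  \tr{v\circ f} &= \R v\circ\tr f \label{eq:post}
\end{align}
for all $f:\L\Gamma\to X$, $\gamma:\Delta\to\Gamma$ and $v:X\to Y$.

\begin{theorem}[\citealp{BCMMPS}]
\label{thm:main}
For every adjunction $\L\dashv\R$ of endofunctors on a cartesian category $\C$,
the functor $\L$ has a dependent right adjoint on $\Gir\C$. Thus $\Gir\C$ is a
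CwDRA.
\end{theorem}

\begin{proof}
For a family $A=(u,v)$, with $u:\L\Gamma\to U$ and $v:E\to U$, put
\[
  \R_\Gamma A=(\tr u,\,\R v), \qquad \shut(a)=\tr a .
\]
For any $a:\L\Gamma\to E$, injectivity of transposition and \eqref{eq:post} give
\[
  v\circ a=u \iff \tr{v\circ a}=\tr u \iff \R v\circ\tr a=\tr u .
\]
So the bijection $\C(\L\Gamma,E)\cong\C(\Gamma,\R E)$ restricts to a bijection
\begin{equation}
  \label{eq:lift}
  \Lift(u,v)\;\cong\;\Lift(\tr u,\R v)
\end{equation}
between the elements of $A$ and those of $\R_\Gamma A$. Equations
\eqref{eq:fam} and \eqref{eq:elt} are the cases $f=u$ and $f=a$ of
\eqref{eq:pre}:
\begin{gather*}
  (\R_\Gamma A)[\gamma]=(\tr u\circ\gamma,\,\R v)
    =(\tr{u\circ\L\gamma},\,\R v)=\R_\Delta(A[\L\gamma]),\\
  \shut(a)[\gamma]=\tr a\circ\gamma=\tr{a\circ\L\gamma}=\shut(a[\L\gamma]).
  \qedhere
\end{gather*}
\end{proof}

\begin{remark}
This is the very structure that \citet{BCMMPS} construct. Writing
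$\eta=\tr{\id_{\L\Gamma}}$ for the unit, they send $(u,v)$ to
$(\R u,\R v)[\eta]=(\R u\circ\eta,\R v)$ and $a$ to $\R a\circ\eta$. By
\eqref{eq:post} these are $(\tr u,\R v)$ and $\tr a$. As the two maps on
elements agree, so do their inverses. Every application of the original
construction therefore carries over unchanged.
\end{remark}

\begin{remark}
\label{rem:nolimits}
Finite limits serve only to make $\Gir\C$ a CwF; the bijection \eqref{eq:lift}
holds for an adjunction on any category. The proof also applies word for word
to an adjunction between two different cartesian categories.
\end{remark}

\subsection{All dependent right adjoints on the Giraud CwF}
\label{sec:all}

In this subsection we show that transposition is essentially forced. Any other
dependent right adjoint to $\L$ is obtained from that of
Theorem~\ref{thm:main} by exhibiting each $\R v$ as a pullback of some other
morphism.

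\begin{proposition}
Let $\L\dashv\R$ be as in Theorem~\ref{thm:main}. Dependent right adjoints to
$\L$ on $\Gir\C$ correspond bijectively to choices, for each morphism
$v:E\to U$, of a pullback square
\[
\begin{tikzcd}
  \R E \arrow[r,"e_v"] \arrow[d,"\R v"'] & E_v \arrow[d,"w_v"] \\
  \R U \arrow[r,"s_v"'] & U_v
\end{tikzcd}
\]
The dependent right adjoint given by such a choice is
\begin{equation}
  \label{eq:general}
  \R'_\Gamma(u,v)=(s_v\circ\tr u,\,w_v), \qquad \shut'(a)=e_v\circ\tr a .
\end{equation}
\end{proposition}

\begin{proof}
A commuting square of this shape is a pullback if and only if, for every
$g:\Gamma\to\R U$, composition with $e_v$ is a bijection
$\Lift(g,\R v)\to\Lift(s_v\circ g,w_v)$. Every such $g$ is some $\tr u$. So by
\eqref{eq:lift} the square is a pullback if and only if the map $\shut'$ of
\eqref{eq:general} is bijective for every $u$. Since \eqref{eq:general} satisfies
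\eqref{eq:fam} and \eqref{eq:elt} by \eqref{eq:pre}, it remains to show that
every dependent right adjoint $(\R',\shut')$ has the form \eqref{eq:general} for
a unique choice of commuting squares.

Let $\varepsilon_X:\L\R X\to X$ be the morphism whose transpose is $\id$. By
\eqref{eq:pre}, every $f:\L\Gamma\to X$ equals $\varepsilon_X\circ\L\tr f$. The
morphism $\varepsilon_E$ is an element of $(v\circ\varepsilon_E,v)$, and
\eqref{eq:general} forces us to define
\[
  (s_v,w_v)=\R'_{\R U}(\varepsilon_U,v), \qquad e_v=\shut'(\varepsilon_E).
\]
As $(u,v)=(\varepsilon_U,v)[\L\tr u]$, equation \eqref{eq:fam} gives the first
half of \eqref{eq:general}. As each element $a$ of $(u,v)$ is
$\varepsilon_E[\L\tr a]$, equation \eqref{eq:elt} gives the second. Finally
$\tr{v\circ\varepsilon_E}=\R v$ by \eqref{eq:post}, so $e_v$ is an element of
$(s_v\circ\R v,w_v)$, which says that the square commutes.
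\end{proof}

\section{Examples}
\label{sec:examples}

We illustrate the formula $(\tr u,\R v)$ on two of the examples of
\citet{BCMMPS}.

\medskip\noindent\textbf{Products over a fixed object}\quad
If $\C$ is also cartesian closed, take $\L=(-)\times X$ and $\R=(-)^X$. Then
$\R_\Gamma(u,v)=(\lambda u,v^X)$, and $\shut$ is currying. In the category of
sets, the fibre of this family over $z\in\Gamma$ is
$\prod_{x\in X}v^{-1}(u(z,x))$.

\medskip\noindent\textbf{The later modality}\quad
On presheaves over $\omega$, let $(\L X)(n)=X(n+1)$. The right adjoint is given
by $(\R X)(0)=1$ and $(\R X)(n+1)=X(n)$, and transposition shifts components:
$\tr u_{n+1}=u_n$. Hence the fibre of $\R_\Gamma(u,v)$ over $z\in\Gamma(0)$ is a
singleton, and its fibre over $z\in\Gamma(n+1)$ is $v_n^{-1}(u_n(z))$.

\section{Universes}
\label{sec:universes}

In this section we use \eqref{eq:lift} to reprove the corresponding result for
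universes, Theorem~34 of \citet{BCMMPS}. The setting is due to
\citet{Coquand}.

\begin{definition}[category with universes]
A \textbf{CwU} is a CwF in which each family comes with a level
$n\in\mathbb N$, preserved by re-indexing; we write $\C(\Gamma,n)$ for the
families of level $n$ over $\Gamma$. For each $n$ there is a family
$\U_n\in\C(\top,n+1)$, with bijections
\[
  \code{-}:\C(\Gamma,n)\to\C(\Gamma\vdash\U_n[!_\Gamma])
  \qquad\text{satisfying}\qquad \code A[\gamma]=\code{A[\gamma]}.
\]
A \textbf{CwUDRA} is a CwU that is also a CwDRA, in such a way that each
$\R_\Gamma$ preserves levels.
\end{definition}

Write $V_n=\top.\U_n$, and let $\El_n\in\C(V_n,n)$ be the family with code
$\q_{\U_n}$. A family $A\in\C(\Gamma,n)$ has a classifying map
$\chi_A=(!_\Gamma,\code A):\Gamma\to V_n$, and
\begin{equation}
  \label{eq:chi}
  \chi_{A[\gamma]}=\chi_A\circ\gamma, \qquad \El_n[\chi_A]=A .
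\end{equation}
The first equation holds by stability of codes, and the second because both
sides have code $\code A$. Moreover, for any family $B$ over $V$ and any
$u:\Gamma\to V$, clause~3 of Definition~\ref{def:cwf} says that $b\mapsto(u,b)$
is a bijection
\begin{equation}
  \label{eq:compr}
  \C(\Gamma\vdash B[u])\;\cong\;\Lift(u,\p_B),
\end{equation}
under which re-indexing becomes precomposition.

The hypothesis below on $\R$ is that of being a \emph{universe endomorphism} in
the sense of \citet[Definition~31]{BCMMPS}. Their definition also asks that $\R$
preserve finite limits, which is automatic and which we do not use.

\begin{theorem}[\citealp{BCMMPS}]
Let $\L\dashv\R$ be an adjunction of endofunctors on the contexts of a CwU.
Suppose that for each $n$ we are given $\Rl_n\in\C(\R V_n,n)$ and an isomorphism
$i_n:\R(V_n.\El_n)\to(\R V_n).\Rl_n$ with
$\p_{\Rl_n}\circ i_n=\R\p_{\El_n}$. Then the CwU is a CwUDRA with context
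functor $\L$.
\end{theorem}

\begin{proof}
For $A\in\C(\L\Gamma,n)$ put $\R_\Gamma A=\Rl_n[\tr{\chi_A}]$. This has level
$n$, and satisfies \eqref{eq:fam} because
$\tr{\chi_A}\circ\gamma=\tr{\chi_A\circ\L\gamma}=\tr{\chi_{A[\L\gamma]}}$. Let
$\shut$ be the composite
\begin{align*}
  \C(\L\Gamma\vdash A)
  &\cong\Lift(\chi_A,\p_{\El_n})
     &&\text{by \eqref{eq:chi} and \eqref{eq:compr}}\\
  &\cong\Lift(\tr{\chi_A},\R\p_{\El_n})
     &&\text{by \eqref{eq:lift} and Remark~\ref{rem:nolimits}}\\
  &\cong\Lift(\tr{\chi_A},\p_{\Rl_n})
     &&\text{by composing with $i_n$}\\
  &\cong\C(\Gamma\vdash\R_\Gamma A)
     &&\text{by \eqref{eq:compr}.}
\end{align*}
Re-indexing along $\L\gamma$ becomes precomposition with $\L\gamma$ at the first
step, and precomposition with $\gamma$ at the second, by \eqref{eq:pre}. The
third step commutes with precomposition, and the fourth turns it into
re-indexing along $\gamma$. This proves \eqref{eq:elt}.
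\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Related Work}

The notion of CwDRA and both theorems above are due to \citet{BCMMPS}. Their
proof of Theorem~\ref{thm:main} goes through their Theorem~15 and Lemmas~17
and~18, together with the auxiliary notions of weak CwF morphism and CwF+A. It
defines the inverse of $\shut$ as
\[
  b\;\longmapsto\;\q_A[\varepsilon\circ\L(\nu\circ(\eta,b))],
  \qquad\text{where }\nu:\R(\L\Gamma).\R A\cong\R(\L\Gamma.A),
\]
and derives the inverse laws from equations for $\nu$. This treats elements
through the extended context, as is natural for an arbitrary CwF. In $\Gir\C$
elements are already morphisms, and the adjunction applies to them directly.

The route through weak morphisms has remained the usual one.
\citet[Lemma~7.4]{GKNB} restate it for natural models and adjunctions between
different categories, and \citet[Corollary~3.16]{CH} follow it to obtain a
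dependent right adjoint for a polynomial model. To deduce
Theorem~\ref{thm:main} in this way one must still show that $\R$ preserves
comprehension, and then prove the general lemma.

The closest earlier argument we know of is that of \citet{Shulman}, who
constructs dependent right adjoints, under the name of negative modalities, in
local universe models of a much more general kind. As we recall it, he too
applies the right adjoint to the local universe and transposes the classifying
map, under the hypothesis that the right adjoint preserves context extension up
to isomorphism. We claim no credit for that idea. The proof in
Section~\ref{sec:construction} has no such hypothesis to verify and no
comparison isomorphism to pass through. The bijection \eqref{eq:lift} is itself
standard category theory, being the hom-set form of the adjunction induced
between $\C/\R U$ and $\C/U$. What we add is that Theorem~\ref{thm:main}
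requires only this bijection and its naturality.

\subsection{Future work}

The earlier arguments cover CwFs that ours does not, since we rely on families
being classified by maps into a local or global universe. It would be useful to
know how far direct transposition extends to models whose families carry extra
structure, such as the composition operations of cubical models. There
\eqref{eq:lift} should still account for the elements, leaving the transport of
that structure along $\R$ as the remaining task.

\end{document}
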